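\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{prop}[proposition]{Proposition}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{conj}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\integers}{\mathbb Z}
\newcommand{\rationals}{\mathbb Q}
\newcommand{\reals}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\set}[1]{{\left\lbrace #1 \right\rbrace}}
\newcommand{\br}[1]{{\langle #1 \rangle}}
\newcommand{\dashname}[1]{\stackrel{#1}{\mbox{---\!---}}}
\newcommand{\A}{{\mathcal A}}
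\newcommand{\X}{{\mathcal X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qsf}{\mathbb{Q}_{\mathrm{sf}}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\trop}{^{\mathrm{trop}}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\hy}{\hat{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\x}{\mathbf{x}}

\title{Universal coefficients for cluster algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

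\begin{document}

\begin{abstract}
For every skew-symmetrizable exchange matrix $B$, we give a cluster algebra of geometric type, with integer coefficient rows, that specializes uniquely to every cluster algebra with exchange matrix $B$ over every semifield.
Its ground ring is generated by the coefficients of the exchange relations and their inverses.
In finite type, this is a theorem of Fomin and Zelevinsky.
We show that all of Reading's universal geometric cluster algebras have this stronger universal property.
The key fact is that the Newton polytopes of the $F$-polynomials are linearly independent under Minkowski addition, with a dual family given by edge lengths.
The $\g$-vectors for $B^T$ suffice as coefficient rows exactly when Reading's independence conjecture for $\g$-vectors holds.
We prove that conjecture for all mutation-acyclic $B$ and in rank~$3$.
\end{abstract}
\maketitle

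\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns the problem of finding, for a given exchange matrix $B$, one choice of coefficients from which all other choices are obtained by specialization.
Fomin and Zelevinsky posed the problem and solved it in finite type \cite[Section~12]{ca4}.
Their solution is of geometric type, although it specializes to coefficients in an arbitrary semifield.
To go beyond finite type, Reading \cite{universal} allowed infinitely many coefficient rows and asked for universality only among cluster algebras of geometric type.
His universal geometric coefficients exist over $\rationals$ and $\reals$ for every $B$.
They are known explicitly in rank~$2$ and finite type \cite{universal}, for certain surfaces \cite{unisphere,Copher,unisurface,unitorus}, and in affine type~\cite{RS}.
In infinite type, these results say nothing about non-tropical coefficients, such as positive real numbers or the solutions of $Y$-systems.

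We show that the restriction to geometric targets can be removed for every $B$.
Given a cluster algebra $\A$ over a semifield $\PP$, let $\A^\circ$ be the subring generated by the cluster variables, the coefficients of the exchange relations, and the inverses of these coefficients.
The algebra $\A$ is recovered from $\A^\circ$ by extending scalars.
Our main result (Theorem~\ref{main}) is the following.
\emph{If $\A$ has universal geometric coefficients, or has one coefficient row for each vector in $\integers^n$, then $\A^\circ$ has a unique coefficient specialization to every cluster algebra with exchange matrix $B$, over every semifield.}
Equivalently, a multiplicative identity among the coefficients of exchange relations holds in all semifields as soon as it holds in the tropical semifield with one generator (Corollary~\ref{identities}).
For the identities that express periodicity, this principle is part of the synchronicity phenomenon \cite{Nak}.

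The passage from $\A$ to $\A^\circ$ is forced.
If a cluster algebra with universal coefficients exists in the exact sense of \cite{ca4}, then it is isomorphic to the ring $\A^\circ$ above, and in infinite type its semifield cannot be a full tropical semifield (Proposition~\ref{only candidate}).
If one gives up uniqueness instead, then the usual ground ring can be kept:
There is a cluster algebra over the semifield of lattice polytopes that specializes to all others (Theorem~\ref{versal}).

The proofs rest on a property of $F$-polynomials (Theorem~\ref{dual}).
To each non-initial cluster variable $z$, we attach a Minkowski-additive function $\lambda_z$ on lattice polytopes.
It measures the length of one edge, whose direction is read off from denominators.
We show that $\lambda_z$ is $1$ on the Newton polytope of the $F$-polynomial of $z$ and is $0$ on the Newton polytope of every other $F$-polynomial.
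In particular, these polytopes are linearly independent.
In finite type, their independence is part of the description of generalized associahedra in \cite{AHL,BCDMTY,PPPP}.
In general, the closest earlier results are the theorem of Cao \cite{Cao} that a cluster monomial in non-initial variables is determined by its Newton polytope, and the theorem of Cao, Keller, and Qin \cite{CKQ} that any product of non-initial cluster variables is determined by its $F$-polynomial.
Corollary~\ref{products} contains both.
Li and Pan \cite{LiPan} related denominators to the edges that are parallel to coordinate axes.
Our main input is the positivity of denominator vectors, proved by Cao and Li \cite{CaoLi} using \cite{GHKK}.

In finite type, the universal coefficient rows are the $\g$-vectors for $B^T$ \cite[Theorem~10.12]{universal}.
For general $B$, we show that these rows have the universal property above if and only if Reading's conjecture \cite[Conjecture~8.23]{universal} on the independence of $\g$-vectors holds for $B$ (Theorem~\ref{g equiv}).
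We prove the conjecture when $B$ is mutation equivalent to an acyclic matrix, including all wild acyclic types, and when $B$ has rank~$3$ (Theorem~\ref{acyclic thm}).
We do not prove it for every $B$.
Nor do we decide whether every $B$ has a $\integers$-basis in the sense of \cite{universal}; Theorem~\ref{main} needs only a spanning set.

We write $[n]$ for $\set{1,\ldots,n}$ and $[a]_+$ for $\max(a,0)$, applied entrywise to vectors.
The standard basis of $\integers^n$ is $\e_1,\ldots,\e_n$.
An integer vector is \newword{primitive} if its entries have greatest common divisor $1$.
Monomials are abbreviated as in $Y^\bv=\prod_jY_j^{v_j}$.

\section{Cluster patterns}\label{defs sec}
In this section, we fix notation and quote the results needed for the main theorem.
The conventions are those of \cite{ca4,universal}.
We fix an $n\times n$ integer matrix $B$ and positive integers $s_1,\ldots,s_n$ with $s_ib_{ij}=-s_jb_{ji}$.
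Placing $B$ at a vertex $t_0$ of the $n$-regular tree $\T_n$ and mutating, we obtain a matrix $B_t=(b_{ij}^t)$ at each vertex $t$.

\begin{definition}[\emph{Cluster pattern and cluster algebra}]\label{pattern}
A \newword{semifield} $\PP$ is an abelian multiplicative group with a commutative, associative addition $\oplus$ over which multiplication distributes.
The group is necessarily torsion-free.
A \newword{$Y$-pattern} in $\PP$ is a family $(y_{j;t}:j\in[n],t\in\T_n)$ of elements of $\PP$ such that, for each edge $t\dashname{k}t'$,
\begin{equation}\label{y mut}
y_{k;t'}=y_{k;t}^{-1}\quad\text{and}\quad y_{j;t'}=y_{j;t}\,y_{k;t}^{[b^t_{kj}]_+}(y_{k;t}\oplus1)^{-b^t_{kj}}\text{ for }j\neq k.
\end{equation}
The \newword{cluster variables} $x_{j;t}$ are obtained from indeterminates $x_j=x_{j;t_0}$ by setting $x_{j;t'}=x_{j;t}$ for $j\ne k$ and
\begin{equation}\label{x mut}
x_{k;t}\,x_{k;t'}=\frac{y_{k;t}\prod_ix_{i;t}^{[b^t_{ik}]_+}+\prod_ix_{i;t}^{[-b^t_{ik}]_+}}{y_{k;t}\oplus1}.
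\end{equation}
The \newword{cluster algebra} $\A$ is the $\integers\PP$-algebra that they generate.
\end{definition}

\begin{definition}[\emph{Generic $Y$-pattern}]
Let $\Qsf$ be the semifield of subtraction-free rational functions in $Y_1,\ldots,Y_n$.
The \newword{generic $Y$-pattern} $(Y_{j;t})$ is the $Y$-pattern in $\Qsf$ with $Y_{j;t_0}=Y_j$.
Each $Y$-pattern in a semifield $\PP$ is its image under a unique semifield homomorphism $\Qsf\to\PP$, which we call \newword{evaluation}.
\end{definition}

\begin{definition}[\emph{Geometric type}]\label{geom}
Write $\Newt(f)$ for the convex hull of the exponents of a nonzero polynomial $f$.
For $q=f/f'\in\Qsf$ and $\ba\in\reals^n$, set
\[q\trop(\ba)=\min_{\bv\in\Newt(f)}\ba\cdot\bv-\min_{\bv\in\Newt(f')}\ba\cdot\bv.\]
Let $R$ be $\integers$ or a subfield of $\reals$, and let $I$ be any set.
The \newword{tropical semifield} $\Trop_R(u_i:i\in I)$ consists of all formal products $\prod_{i\in I}u_i^{a_i}$ with $a_i\in R$, where $\oplus$ takes the minimum of exponents.
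A family $(\bb_i:i\in I)$ of \newword{coefficient rows} in $R^n$ defines a cluster algebra of \newword{geometric type} over this semifield, whose evaluation map is $q\mapsto\prod_iu_i^{q\trop(\bb_i)}$.
\end{definition}

\begin{definition}[\emph{Coherent relations and bases}]\label{coherent}
The \newword{mutation map} $\eta^B_t$ sends $\ba\in\reals^n$ to $(Y_{1;t}\trop(\ba),\ldots,Y_{n;t}\trop(\ba))$.
It records how a coefficient row mutates from $t_0$ to $t$.
A finite formal sum $\sum c_i\ba_i$ is a \newword{$B$-coherent linear relation} if
\[\sum c_i[\eta_t^B(\ba_i)]_+=\sum c_i[-\eta_t^B(\ba_i)]_+=\mathbf0\quad\text{for all }t\in\T_n.\]
A family $(\bb_i)$ in $R^n$ is an \newword{$R$-spanning set} for $B$ if each $\ba\in R^n$ satisfies a $B$-coherent linear relation $\ba-\sum c_i\bb_i$ with $c_i\in R$.
For example, $\integers^n$ is a $\integers$-spanning set.
An \newword{$R$-basis} is an $R$-spanning set supporting no nontrivial $B$-coherent linear relation.
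By \cite[Theorem~4.4]{universal}, $R$-bases are the same as universal geometric coefficients over~$R$.
\end{definition}

Whether $x_{i;t}=x_{j;t'}$ does not depend on the coefficients \cite{CaoLi,Nak}, so we can speak of the set $\X$ of cluster variables for $B$.
Each $x\in\X$ has a $\g$-vector $\g^t(x)=(g^t_1(x),\ldots,g_n^t(x))$ and an $F$-polynomial $F_x^t\in\Qsf$ with respect to each vertex $t$.
We drop the superscript when $t=t_0$.
Each $F_x^t$ is a polynomial with constant term $1$ \cite{GHKK}, and equals $1$ if $x$ is in the cluster at $t$.
Put $\hy_{j;t}=y_{j;t}\prod_ix_{i;t}^{b_{ij}^t}$.
These elements satisfy \eqref{y mut} with ordinary addition in place of $\oplus$ \cite[Proposition~3.9]{ca4}, and \cite[Corollary~6.3]{ca4} says that
\begin{equation}\label{separation}
x=\x_t^{\g^t(x)}\,\frac{F^t_x(\hy_{1;t},\ldots,\hy_{n;t})}{F^t_x|_\PP(y_{1;t},\ldots,y_{n;t})}.
\end{equation}

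Given $x,z\in\X$, expand $x$ as a Laurent polynomial in a cluster containing $z$, and let $-d(z,x)$ be the smallest exponent of $z$ that occurs.
The following is \cite[Theorem~6.3]{CaoLi}.

\begin{theorem}\label{CL}
The integer $d(z,x)$ does not depend on the chosen cluster.
It is $-1$ if $x=z$ and is nonnegative otherwise.
It is $0$ if $x\neq z$ and some cluster contains both $x$ and $z$.
\end{theorem}

For each edge $t\dashname{k}t'$, these integers satisfy the recursion \cite[(7.7)]{ca4}
\begin{equation}\label{d mut}
d(z,x_{k;t})+d(z,x_{k;t'})=\max_{\ep=\pm1}\sum_{i=1}^n[\ep b^t_{ik}]_+\,d(z,x_{i;t}).
\end{equation}

\section{Completely universal coefficients}\label{univ sec}
In this section, we define the universal property, state the main theorem, and reduce it to the injectivity of a group homomorphism.

\begin{definition}[\emph{Coefficient group}]
The \newword{coefficient group} of a $Y$-pattern in $\PP$ is the subgroup $\PP^\circ$ of $\PP$ generated by all $y_{j;t}$ and $y_{j;t}\oplus1$.
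We write $\A^\circ$ for the $\integers\PP^\circ$-algebra generated by the cluster variables, and $G$ for the coefficient group of the generic $Y$-pattern.
Evaluation maps $G$ onto $\PP^\circ$.
\end{definition}

\begin{prop}\label{generators}
The group $G$ is generated by $Y_1,\ldots,Y_n$ and the $F_x$ for $x\in\X$.
\end{prop}
\begin{proof}
By \cite[Propositions~3.13 and~5.1]{ca4}, for each edge $t\dashname{k}t'$ there is a vector $\bc\in\integers^n$ with
\[Y_{k;t}=Y^\bc\prod_iF_{x_{i;t}}^{b^t_{ik}}\quad\text{and}\quad F_{x_{k;t}}F_{x_{k;t'}}=(1+Y_{k;t})\,Y^{[-\bc]_+}\prod_iF_{x_{i;t}}^{[-b^t_{ik}]_+}.\]
Thus $Y_{k;t}$ and $1+Y_{k;t}$ are Laurent monomials in the $Y_j$ and $F_x$.
The second equation also shows, by induction on the distance from $t_0$, that each $F_x$ is in $G$.
\end{proof}

By \eqref{separation} and Proposition~\ref{generators}, $\A^\circ$ is contained in $\integers\PP^\circ[x_1^{\pm1},\ldots,x_n^{\pm1}]$.
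Since $\integers\PP$ is a free $\integers\PP^\circ$-module, $\A=\integers\PP\otimes_{\integers\PP^\circ}\A^\circ$.

\begin{definition}[\emph{Completely universal coefficients}]\label{complete def}
Let $\A$ and $\A'$ be cluster algebras over semifields $\PP$ and $\PP'$, both with initial exchange matrix $B$.
A \newword{coefficient specialization} from $\A^\circ$ to $\A'$ is a ring homomorphism $\varphi$ that maps $\PP^\circ$ into $\PP'$ and satisfies
\[\varphi(x_{j;t})=x'_{j;t},\qquad\varphi(y_{j;t})=y'_{j;t},\qquad\varphi(y_{j;t}\oplus1)=y'_{j;t}\oplus1\]
for all $j$ and $t$.
A coefficient specialization from $\A$ to $\A'$ is defined in the same way with $\PP$ in place of $\PP^\circ$.
We say that $\A$ has \newword{completely universal coefficients} if, for every semifield $\PP'$ and every such $\A'$, there is a unique coefficient specialization from $\A^\circ$ to $\A'$.
\end{definition}

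The conditions on $\varphi$ are those of \cite[Proposition~12.2]{ca4}.
(See \cite[Remark~3.4]{universal} for the case where $B$ has a zero column.)
The name is borrowed from \cite[Remark~10.13]{universal}.
The following is our main result.

\begin{theorem}\label{main}
Let $B$ be any exchange matrix.
A cluster algebra of geometric type whose coefficient rows are an $R$-spanning set for $B$ has completely universal coefficients.
In particular, this holds for every universal geometric cluster algebra, and for the cluster algebra over $R=\integers$ whose coefficient rows are all of the vectors in $\integers^n$.
\end{theorem}

We prove Theorem~\ref{main} in Section~\ref{pol sec}, using the following criterion.

\begin{prop}\label{criterion}
A cluster algebra has completely universal coefficients if and only if its evaluation map is injective on $G$.
\end{prop}
\begin{proof}
A specialization to the cluster algebra of the generic $Y$-pattern gives a left inverse to the evaluation $G\to\PP^\circ$.
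Conversely, suppose $G\to\PP^\circ$ is an isomorphism.
Composing its inverse with the evaluation $G\to\PP'$, we obtain a group homomorphism with the required values on $y_{j;t}$ and $y_{j;t}\oplus1$.
Extend it to Laurent polynomials by $x_j\mapsto x_j'$.
Since $\integers\PP'$ is a domain, \eqref{x mut} and induction show that $x_{j;t}$ maps to $x'_{j;t}$.
The specialization is unique because its values on generators of $\A^\circ$ are prescribed.
\end{proof}

\section{Newton polytopes and denominators}\label{newt sec}
In this section, we show that each $F$-polynomial is detected by one edge of its Newton polytope.

\begin{definition}[\emph{Edge length function}]\label{edge def}
Let $\rho\in\integers^n$ be primitive, and choose a total order on the group $\integers^n/\integers\rho$ that is compatible with addition.
For a nonempty finite set $V\subset\integers^n$, let $\Top(V)$ consist of the elements of $V$ whose class is greatest.
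The convex hull of $\Top(V)$ is a segment from some $\bv$ to $\bv+r\rho$, where $r\ge0$ is an integer.
The order extends to $\rationals^n/\rationals\rho$, and a rational convex combination of $V$ has the greatest class only if it involves only $\Top(V)$.
Thus $r$ depends only on the convex hull $N$ of $V$, and we write $r=\lambda(N)$.
We call $\lambda$ an \newword{edge length function} with \newword{direction}~$\rho$.
\end{definition}

Since $\Top(V+V')=\Top(V)+\Top(V')$, we have $\lambda(N+N')=\lambda(N)+\lambda(N')$ for lattice polytopes $N$ and $N'$.
If $\lambda(N)\neq0$, then $\rho$ is parallel to a difference of two vertices of $N$.

\begin{theorem}\label{dual}
For each non-initial $z\in\X$, there is an edge length function $\lambda_z$ such that, for all $x\in\X$,
\[\lambda_z(\Newt(F_x))=\begin{cases}1&\text{if }x=z,\\0&\text{if }x\ne z.\end{cases}\]
Its direction $\rho_z$ is a positive multiple of $\bigl(d(z,x_1)/s_1,\ldots,d(z,x_n)/s_n\bigr)$.
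No two of the vectors $\rho_z$ are parallel.
\end{theorem}

To prove the theorem, we fix $z$ and define a notion of leading term for which one of the two monomials in each exchange relation dominates, except in the relations that exchange $z$.

We work with principal coefficients at $t_0$.
Write $x_{n+1;t},\ldots,x_{2n;t}$ for the tropical variables, which do not depend on $t$, and $(b^t_{ij})$ for the $2n\times n$ extended exchange matrix.
For $\ell\in[n]$, put $M^\pm_{\ell;t}=\prod_{i=1}^{2n}x_{i;t}^{[\pm b^t_{i\ell}]_+}$.
Then $\hy_{\ell;t}=M^+_{\ell;t}/M^-_{\ell;t}$, and along an edge $t\dashname{\ell}t'$ we have
\begin{equation}\label{exch}
x_{\ell;t}\,x_{\ell;t'}=M^+_{\ell;t}+M^-_{\ell;t}=M^-_{\ell;t}(1+\hy_{\ell;t}).
\end{equation}

Choose a vertex $t_1$ and an index $k$ such that mutating the seed at $t_1$ in direction $k$ produces $z$.
Let $\Lambda$ be the group of Laurent monomials in $x_{1;t_1},\ldots,x_{2n;t_1}$, and put $w=\hy_{k;t_1}$.
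The columns of the extended exchange matrix at $t_0$ are part of a basis of $\integers^{2n}$.
Each mutation multiplies this matrix on both sides by invertible integer matrices (see the proof of \cite[Lemma~3.2]{BFZ}), so the same holds at $t_1$.
That is, $\hy_{1;t_1},\ldots,\hy_{n;t_1}$ are part of a basis of $\Lambda$.
In particular, $\Gamma=\Lambda/\br{w}$ is a free abelian group, which we write additively.
The exponent of $x_{k;t_1}$ in $w$ is zero, so the exponent of $x_{k;t_1}$ defines a homomorphism $\deg:\Gamma\to\integers$.
Choose a total order on $\Gamma$, compatible with addition, such that $\deg\gamma>0$ implies $\gamma>0$.

For a nonzero Laurent polynomial $f\in\rationals\Lambda$, let $\nu(f)\in\Gamma$ be the greatest class of a monomial of $f$, and let $\init(f)$ be the sum of the terms of $f$ in that class.
We have $\nu(ff')=\nu(f)+\nu(f')$ and $\init(ff')=\init(f)\init(f')$, so both maps extend to nonzero rational functions.
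By clearing denominators, we obtain the following rule for a sum of rational functions:
Add up $\init(f)$ over the summands $f$ with greatest $\nu(f)$; if the result is nonzero, then it is $\init$ of the sum.
By \eqref{exch} at $t_1$,
\begin{equation}\label{in z}
\init(z)\in(1+w)\Lambda.
\end{equation}

For each vertex $t$, define vectors $\bd_t$ and $\rho_t$ with entries
\[d_{j;t}=d(z,x_{j;t})\quad\text{and}\quad\rho_{j;t}=\frac{s_k}{s_j}\,d_{j;t}\qquad(j\in[n]).\]
By Theorem~\ref{CL}, if $x_{j;t}=z$ then $\bd_t=-\e_j$.

\begin{lemma}\label{key}
The following hold at every vertex $t$ of $\T_n$.
\begin{enumerate}[\rm(i)]
\item\label{key x} For $j\in[n]$, we have $\deg\nu(x_{j;t})=d_{j;t}$, and $\init(x_{j;t})\in\Lambda$ unless $x_{j;t}=z$.
\item\label{key ker} The vectors $\bd_t$ and $\rho_t$ are primitive integer vectors, and the homomorphism $\bv\mapsto\nu(\hy_t^{\,\bv})$ from $\integers^n$ to $\Gamma$ has kernel $\integers\rho_t$.
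\item\label{key w} $\init(\hy_t^{\,\rho_t})=w$.
\end{enumerate}
\end{lemma}
\begin{proof}
At $t_1$ we have $\bd_{t_1}=\rho_{t_1}=\e_k$, and the assertions hold by construction.
Suppose they hold at $t$ and consider an edge $t\dashname{\ell}t'$.
We omit the subscript $t$, use primes for $t'$, and write $M^\pm$ for $M^\pm_{\ell;t}$.
The tropical variables lie in $\Lambda$ and have degree zero, so
\begin{equation}\label{deg M}
\deg\nu(M^\pm)=\sum_{j=1}^n[\pm b_{j\ell}]_+d_j.
\end{equation}

\emph{Case 1: $\nu(\hy_\ell)\neq0$.}
Let $\ep$ be the sign of $\nu(\hy_\ell)$.
Then $\nu(M^\ep)>\nu(M^{-\ep})$, so
\begin{equation}\label{case 1}
\init(x_\ell)\init(x'_\ell)=\init(M^\ep)\quad\text{and}\quad\deg\nu(M^\ep)\ge\deg\nu(M^{-\ep}).
\end{equation}
Comparing with \eqref{d mut}, we obtain
\begin{equation}\label{d linear}
\deg\nu(x'_\ell)=-d_\ell+\sum_j[\ep b_{j\ell}]_+d_j=d'_\ell.
\end{equation}
Suppose $z=x_j$ for some $j$, so that $\bd=-\e_j$.
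Then $\nu(\hy_j)=0$ by \eqref{key ker}, and thus $j\neq\ell$.
If $z$ were a factor of $M^\ep$, then \eqref{deg M} would give $\deg\nu(M^\ep)<0=\deg\nu(M^{-\ep})$, contradicting \eqref{case 1}.
Therefore, whether or not $z$ is in the cluster at $t$, neither $x_\ell$ nor any factor of $M^\ep$ is $z$.
Now \eqref{case 1} shows that $\init(x'_\ell)\in\Lambda$, and \eqref{key x} holds at $t'$.

Let $E$ be the linear involution of $\integers^n$ that replaces the entry $v_\ell$ of a vector $\bv$ by $-v_\ell+\sum_j[-\ep b_{\ell j}]_+v_j$.
Since $b_{j\ell}/s_\ell=-b_{\ell j}/s_j$, equation \eqref{d linear} says that $\rho'=E\rho$.
It also exhibits $\bd'$ as the image of $\bd$ under a linear involution of $\integers^n$.
Thus $\rho'$ and $\bd'$ are primitive.
By \eqref{y mut},
\[\init(\hy'_\ell)=\init(\hy_\ell)^{-1}\quad\text{and}\quad\init(\hy'_j)=\init(\hy_j)\init(\hy_\ell)^{[-\ep b_{\ell j}]_+}\text{ for }j\neq\ell.\]
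Hence $\init\bigl((\hy')^{E\bv}\bigr)=\init(\hy^{\,\bv})$ for all $\bv\in\integers^n$, and \eqref{key ker} and \eqref{key w} hold at $t'$.

\emph{Case 2: $\nu(\hy_\ell)=0$.}
By \eqref{key ker}, $\rho=\pm\e_\ell$, and since $\bd$ is primitive, $\bd=\rho$.
Now \eqref{d mut} gives $\bd'=-\bd$, so $\rho'=-\rho$.
One of $d_\ell$ and $d'_\ell$ is $-1$, so Theorem~\ref{CL} says that one of $x_\ell$ and $x'_\ell$ is $z$.

By \eqref{key w}, $\init(\hy_\ell)=w^{\pm1}$.
Thus $\init(1+\hy_\ell)=1+w^{\pm1}$ and $\nu(1+\hy_\ell)=0$.
It follows from \eqref{y mut} that $\nu(\hy'_j)=\nu(\hy_j)$ for all $j$ and that $(\hy')^{\rho'}=\hy^{\,\rho}$.
This proves \eqref{key ker} and \eqref{key w} at $t'$.
Since $d_j=0$ for $j\neq\ell$, no factor of $M^-$ is $z$, and $\deg\nu(M^-)=0$.
By \eqref{exch}, we conclude that $\deg\nu(x'_\ell)=-d_\ell=d'_\ell$ and that $\init(x_\ell)\init(x'_\ell)\in(1+w)\Lambda$.
If $x'_\ell\neq z$, then $x_\ell=z$, and \eqref{in z} shows that $\init(x'_\ell)\in\Lambda$.
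Thus \eqref{key x} holds at $t'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dual}]
Put $\rho_z=\rho_{t_0}$ and write $\hy$ for $\hy_{t_0}$.
By Lemma~\ref{key}\eqref{key ker}, the map $\bv\mapsto\nu(\hy^{\,\bv})$ embeds $\integers^n/\integers\rho_z$ in $\Gamma$.
Let $\lambda_z$ be the edge length function for the induced order.

Let $x\in\X$ and let $V$ be the set of exponents of $F_x$.
The terms of $F_x$ with exponents in $\Top(V)$ sum to $Y^\bv p(Y^{\rho_z})$ for some $\bv$ and some polynomial $p$ in one variable, with $p(0)\neq0$ and with degree $\lambda_z(\Newt(F_x))$.
With principal coefficients, \eqref{separation} reads $x=\x^{\g(x)}F_x(\hy)$.
By Lemma~\ref{key}\eqref{key w} and the rule for sums,
\[\init(x)=\init(\x^{\g(x)}\hy^{\,\bv})\,p(w).\]
The first factor is in $\Lambda$ by Lemma~\ref{key}\eqref{key x}, because $z$ is not in the initial cluster.
If $x\neq z$, then $\init(x)\in\Lambda$ by the same lemma, so $p$ has degree $0$.
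If $x=z$, then $p$ has degree $1$ by \eqref{in z}.

Finally, suppose $\rho_z$ and $\rho_{z'}$ are parallel.
Then the vectors $(d(z,x_j):j\in[n])$ and $(d(z',x_j):j\in[n])$ are parallel.
They are primitive and nonnegative, so they are equal.
By \eqref{d mut}, $d(z,x)=d(z',x)$ for all $x\in\X$.
In particular $d(z',z)=-1$, so $z'=z$.
\end{proof}

Applying the functions $\lambda_z$ to a Minkowski sum, we obtain the following corollary.
The factors are not required to be compatible.

\begin{cor}\label{products}
The Newton polytopes of the $F$-polynomials of the non-initial cluster variables are linearly independent under Minkowski addition.
Thus the Newton polytope of a product of these $F$-polynomials determines the factors and their multiplicities.
\end{cor}

\begin{example}\label{B2}
For $B=\begin{bsmallmatrix*}[r]0&1\\-2&0\end{bsmallmatrix*}$, the non-initial $F$-polynomials are
\[1+Y_1,\qquad1+Y_1+Y_1Y_2,\qquad1+Y_1+2Y_1Y_2+Y_1Y_2^2,\qquad1+Y_2.\]
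The corresponding directions are $(1,0)$, $(1,1)$, $(1,2)$, and $(0,1)$.
Three of the Newton polytopes have an edge in the direction $(1,0)$, so the direction alone does not detect $1+Y_1$.
The order that defines its edge length function selects the terms of highest degree in $Y_2$.
Only in the first polynomial is there more than one such term.
\end{example}

\section{The semifield of lattice polytopes}\label{pol sec}
In this section, we assemble the functions $\lambda_z$ into a left inverse of tropicalization on $G$, prove Theorem~\ref{main}, and compare it with the definition in \cite{ca4}.

\begin{definition}[\emph{Polytope semifield}]
For a lattice polytope $N\subset\reals^n$, let $u^N$ be the element of $\Trop_\integers(u_\ba:\ba\in\integers^n)$ in which $u_\ba$ has exponent $\min_{\bv\in N}\ba\cdot\bv$.
This element determines $N$.
We have $u^Nu^{N'}=u^{N+N'}$, and $u^N\oplus u^{N'}$ corresponds to the convex hull of $N\cup N'$.
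Thus the quotients $u^N/u^{N'}$ form a subsemifield $\Pol$, the \newword{polytope semifield}.
The $Y$-pattern whose coefficient rows are all of the vectors in $\integers^n$ lies in $\Pol$.
Its evaluation map is $\pi:f/f'\mapsto u^{\Newt(f)}/u^{\Newt(f')}$.
We write $\A_\Pol(B)$ for the cluster algebra over $\Pol$ with this $Y$-pattern.
\end{definition}

\begin{prop}\label{splitting}
There is a group homomorphism $\sigma:\Pol\to G$ such that $\sigma(\pi(q))=q$ for all $q\in G$.
\end{prop}
\begin{proof}
Let $\bm(N)$ be the lexicographically least vertex of $N$, and put
\begin{equation}\label{sigma}
\sigma(u^N)=Y^{\bm(N)}\prod_zF_z^{\lambda_z(N)},
\end{equation}
where $z$ runs over the non-initial cluster variables.
The product is finite because no two directions $\rho_z$ are parallel.
Since $\bm$ and the $\lambda_z$ are Minkowski-additive, $\sigma$ extends to a homomorphism on $\Pol$.
We have $\sigma(\pi(Y_j))=Y_j$.
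Each $F_x$ has constant term $1$, so $\bm(\Newt(F_x))=\mathbf0$, and Theorem~\ref{dual} gives $\sigma(\pi(F_x))=F_x$.
Proposition~\ref{generators} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(\bb_i:i\in I)$ be the coefficient rows and suppose $q\in G$ evaluates to $1$.
Then $q\trop(\bb_i)=0$ for all $i$.
By the definition of $G$, the function $q\trop$ is an integer linear combination of entries of the maps $\ba\mapsto[\pm\eta^B_t(\ba)]_+$.
Given $\ba\in\integers^n$, choose a $B$-coherent linear relation $\ba-\sum c_i\bb_i$.
Then $q\trop(\ba)=\sum c_iq\trop(\bb_i)=0$.
Thus $\pi(q)=1$, and Proposition~\ref{splitting} gives $q=1$.
The theorem follows by Proposition~\ref{criterion}.
\end{proof}

The injectivity of $\pi$ on $G$ can be restated without infinite products.

\begin{cor}\label{identities}
An identity $\prod y_{j;t}^{\,a_{j;t}}(y_{j;t}\oplus1)^{a'_{j;t}}=1$, with finitely many nonzero integer exponents, holds for every $Y$-pattern for $B$ in every semifield if and only if it holds for every $Y$-pattern for $B$ in $\Trop_\integers(u)$.
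\end{cor}

Because $\sigma$ is defined on all of $\Pol$, we also obtain specializations on the usual ground ring.

\begin{theorem}\label{versal}
There is a coefficient specialization from $\A_\Pol(B)$ to every cluster algebra with initial exchange matrix $B$, over every semifield $\PP'$.
Any two such specializations agree on $\A_\Pol(B)^\circ$.
\end{theorem}
\begin{proof}
Compose $\sigma$ with the evaluation $G\to\PP'$, and extend as in the proof of Proposition~\ref{criterion}.
\end{proof}

Formula \eqref{sigma} makes this specialization explicit.
We conclude the section by showing that $\A_\Pol(B)^\circ$ is the only candidate for a universal cluster algebra in the original sense.

\begin{prop}\label{only candidate}
Suppose a cluster algebra $\A$ over $\PP$ has universal coefficients in the sense of \cite[Definition~12.3]{ca4}, meaning that $\A$ itself has a unique coefficient specialization to every cluster algebra with exchange matrix $B$.
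Then $\PP=\PP^\circ$, and $\A$ is isomorphic to $\A_\Pol(B)^\circ$ by a map matching cluster variables and coefficients.
If $B$ is of infinite type, then $\PP$ is not of the form $\Trop_R(u_i:i\in I)$.
\end{prop}
\begin{proof}
Let $\varphi:\PP\to\Qsf$ be the specialization to the generic $Y$-pattern.
It maps $\PP^\circ$ isomorphically onto $G$.
If $\PP/\PP^\circ$ had an element of infinite order, then it would have a nontrivial homomorphism to the divisible group $\reals_{>0}$.
Multiplying by this homomorphism would turn a specialization to a pattern in $\reals_{>0}$ into a different one.
Thus $\PP/\PP^\circ$ is a torsion group.
Since $\PP$ is torsion-free, $\varphi$ is injective.

Let $p\in\PP$, put $f=\varphi(p)$, and choose $r>0$ with $p^r\in\PP^\circ$.
Then $f^r\in G$, so $f^r=\sigma(\pi(f))^r$, and therefore $f=\sigma(\pi(f))\in G$.
Thus $p\in\PP^\circ$.
We have shown that $\A=\A^\circ$, and the specializations between $\A^\circ$ and $\A_\Pol(B)^\circ$ are inverse to each other.
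By Proposition~\ref{generators} and Theorem~\ref{dual}, $G$ is free abelian with basis consisting of the $Y_j$ and the non-initial $F_x$.
In infinite type, its rank is countably infinite.
A tropical semifield is finitely generated, uncountable, or divisible, so it is not isomorphic to $G$.
\end{proof}

\begin{remark}\label{addition}
In finite type, Proposition~\ref{only candidate} identifies the ring $\A^\circ$ of Theorem~\ref{main} with the universal cluster algebra of \cite[Theorem~12.4]{ca4}.
In infinite type, we do not decide whether the group $G$ carries some auxiliary addition with $Y_{j;t}\oplus1=1+Y_{j;t}$.
Such an addition would change neither the ring nor its exchange relations.
\end{remark}

\section{\texorpdfstring{$\g$}{g}-Vectors as coefficient rows}\label{g sec}
Coefficient rows can be completely universal without being a spanning set.
In this section, we characterize when the $\g$-vectors for $B^T$ are enough.
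The characterization is the following conjecture of Reading.

\begin{conj}\label{Reading conj}
There is no nontrivial $B^T$-coherent linear relation $\sum_{x\in\X}c_x\g(x)$ with integer coefficients.
\end{conj}

This is \cite[Conjecture~8.23]{universal}, in the form given in the proof of \cite[Proposition~8.24]{universal}.
It is shown there to hold whenever $B^T$ has a positive basis.

\begin{theorem}\label{g equiv}
Conjecture~\ref{Reading conj} holds for $B$ if and only if the cluster algebra with exchange matrix $B$ whose coefficient rows are the $\g$-vectors for $B^T$ has completely universal coefficients.
\end{theorem}

Before proving the theorem, we recall the effect of changing the initial vertex along an edge $t\dashname{k}t'$.
Writing $g_j$ for $g_j^t(x)$, we have $g_k^{t'}(x)=-g_k$ and
\begin{gather}
\label{g mut}
g_j^{t'}(x)=g_j+[b^t_{jk}]_+[g_k]_+-[-b^t_{jk}]_+[-g_k]_+\quad\text{for }j\neq k,\\
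\label{F mut}
F_x^{t'}(Y_{t'})=F_x^t(Y_t)\,(1+Y_{k;t})^{-[-g_k]_+}(1+Y_{k;t}^{-1})^{[g_k]_+},
\end{gather}
where $Y_t=(Y_{1;t},\ldots,Y_{n;t})$.
These formulas come from \cite[Proposition~6.8]{ca4} and its proof, together with \cite[Conjecture~6.10]{ca4}.
They follow from the sign-coherence theorem of \cite{GHKK}; see \cite[Proposition~4.2]{NZ} and \cite{FujG}.

Equation \eqref{g mut} says that $\g^t(x)=\eta_t^{B^T}(\g(x))$.
Applied to $B^T$, it says that the $\g$-vectors for $B^T$ are the vectors $(\eta_t^B)^{-1}(\e_k)$.
Those with a fixed $t$ span the \newword{$\g$-vector cone} $C_t=(\eta_t^B)^{-1}(\reals_{\ge0}^n)$; see \cite[Proposition~8.13]{universal}.
Given integers $(c_x:x\in\X)$, finitely many nonzero, put
\[q_t=\prod_{x\in\X}F_x^t(Y_t)^{c_x}\in G.\]
Since each $F_x^t$ has constant term $1$, the function $q_t\trop$ vanishes on $C_t$.

\begin{lemma}\label{vanish}
If $\sum c_x\g(x)$ is a $B^T$-coherent linear relation, then $\sum c_xF_x\trop$ vanishes on every cone $C_t$.
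\end{lemma}
\begin{proof}
The hypothesis says that $\sum c_x[\pm g_k^t(x)]_+=0$ for all $k$ and $t$.
By \eqref{F mut}, $q_t$ does not depend on $t$.
Thus $\sum c_xF_x\trop=q_{t_0}\trop=q_t\trop$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{g equiv}]
Suppose the coefficients are completely universal and let $\sum c_x\g(x)$ be $B^T$-coherent.
By Lemma~\ref{vanish}, $q_{t_0}$ evaluates to $1$, so $q_{t_0}=1$ by Proposition~\ref{criterion}.
By Corollary~\ref{products}, $c_x=0$ for non-initial $x$.
The remaining $c_x$ vanish because $\g(x_j)=\e_j$.

Conversely, assume the conjecture, and suppose $q\in G$ is such that $q\trop$ vanishes on all $\g$-vectors for $B^T$.
Write $q=Y^\bv\prod F_x^{c_x}$, the product being over non-initial~$x$.
Since $q\trop(\e_j)=0$ for all $j$, we have $\bv=\mathbf0$.
Define $c_x$ for initial $x$ so that $\sum c_x\g(x)=\mathbf0$.
We claim that $q_t=q$ and $\sum c_x\g^t(x)=\mathbf0$ for every $t$.
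This holds at $t_0$.
Suppose it holds at $t$, and consider an edge $t\dashname{k}t'$.
The sums $\sum c_x[g_k^t(x)]_+$ and $\sum c_x[-g_k^t(x)]_+$ have a common value $r$, and \eqref{F mut} gives $q_{t'}=q\,Y_{k;t'}^{\,r}$.
Tropicalizing at the $\g$-vector $(\eta^B_{t'})^{-1}(\e_k)$, we find that $r=0$.
Thus $q_{t'}=q$, and \eqref{g mut} gives $\sum c_x\g^{t'}(x)=\mathbf0$.
This proves the claim.
It also shows that $r=0$ for all $t$ and $k$, so $\sum c_x\g(x)$ is $B^T$-coherent.
Hence every $c_x$ is zero, $q=1$, and Proposition~\ref{criterion} applies.
\end{proof}

\begin{cor}\label{dense}
If the union of the cones $C_t$ is dense in $\reals^n$, then Conjecture~\ref{Reading conj} holds for $B$.
\end{cor}
\begin{proof}
By continuity, the function in Lemma~\ref{vanish} is identically zero.
Now Corollary~\ref{products} shows that $c_x=0$ for non-initial $x$, and hence for all $x$.
\end{proof}

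\section{The acyclic and rank-3 cases}\label{acyclic sec}
In this section, we treat two classes in which the $\g$-vector cones are usually not dense.
Recall that $B$ is \newword{acyclic} if it can be reindexed so that $b_{ij}>0$ implies $i<j$.

\begin{theorem}\label{acyclic thm}
Suppose $B$ is mutation equivalent to an acyclic exchange matrix, or suppose $n=3$.
Then Conjecture~\ref{Reading conj} holds for $B$, and the $\g$-vectors for $B^T$ are the rows of completely universal coefficients for $B$.
\end{theorem}

By Theorem~\ref{g equiv}, only the conjecture needs proof.
For the acyclic case, we use representations of valued quivers.
Given an acyclic $B$ and a finite field $K$, let $H$ be the hereditary $K$-algebra of the associated valued quiver.
Its simple modules $S_1,\ldots,S_n$ have $\dim_K\End(S_i)=s_i$ and $\dim_K\Ext^1(S_i,S_j)=s_i[-b_{ij}]_+$.
The dimension vector of a module counts its composition factors.
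The Euler form $\br{U,V}=\dim_K\Hom(U,V)-\dim_K\Ext^1(U,V)$ is bilinear in dimension vectors.
A module $Z$ is \newword{exceptional} if it is indecomposable and $\Ext^1(Z,Z)=0$, in which case $\End(Z)$ is a division ring.
The following is due to Caldero and Keller \cite{CK} for skew-symmetric $B$, and to Rupel \cite{Rupel}, using \cite{Hubery}, in general.

\begin{theorem}\label{categorify}
For $B$ acyclic, there is a bijection $Z\mapsto x_Z$ from isomorphism classes of exceptional modules to non-initial cluster variables, with the following properties.
\begin{enumerate}[\rm(i)]
\item $g_i(x_Z)=-\br{S_i,Z}/s_i$.
\item\label{cat F} The coefficient of $Y^\bv$ in $F_{x_Z}$ is $P_\bv(1)$, where $P_\bv$ is a polynomial, independent of $K$, such that $Z$ has $P_\bv(|K|)$ submodules with dimension vector $\bv$.
\item Exceptional modules with no extensions among them correspond to cluster variables in a common cluster.
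\end{enumerate}
\end{theorem}

The idea of the following proof is that the diagonal of $\Newt(F_{x_Z})$ is an edge that can be seen from inside the $\g$-vector cones.
The cone on which we see it is part of a domain of semi-invariants, as studied in \cite{IOTW,Schofield}.

\begin{proof}[Proof of Theorem~\ref{acyclic thm} in the acyclic case]
The conjecture does not depend on the initial vertex, so we may assume that $B$ is acyclic.
Suppose $\sum c_x\g(x)$ is a nontrivial $B^T$-coherent linear relation.
It involves some non-initial variable.
Among those that it involves, choose $z=x_Z$ so that the dimension vector $\beta$ of $Z$ has the largest sum of entries.
The linear function $\br{\,\cdot\,,Z}/\dim_K\End(Z)$ is integer-valued and takes the value $1$ at $\beta$, so $\beta$ is primitive.
By Theorem~\ref{categorify}\eqref{cat F}, $\mathbf0$ and $\beta$ are exponents of $F_z$.
Taking $K$ large, we may assume that every exponent of $F_z$ is the dimension vector of a submodule of $Z$.

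The modules $U$ with $\Hom(U,Z)=0=\Ext^1(U,Z)$ form an extension-closed subcategory, equivalent to the module category of a hereditary algebra with $n-1$ simple modules \cite{GL,Schofield}.
Its indecomposable projective objects $U_1,\ldots,U_{n-1}$ are exceptional $H$-modules with no extensions among them.
Let $\ba_j$ be the vector with $i$th entry $-\br{U_j,S_i}$, and let $D$ be the diagonal matrix with entries $s_1,\ldots,s_n$.
The opposite algebra of $H$ corresponds to $-B$, so Theorem~\ref{categorify} says that the $\ba_jD^{-1}$ are $\g$-vectors in one cluster for $-B$.
Since $B=D^{-1}(-B^T)D$, multiplication by $D$ carries the $\g$-vector cones for $-B$ to those for $B^T$ \cite[Proposition~7.8]{universal}.
Thus the $\ba_j$ span a facet $W$ of some cone $C_t$.
An adjacent $\g$-vector cone lies on the other side of $W$.
By Lemma~\ref{vanish}, $\sum c_xF_x\trop$ vanishes in a neighborhood of each point in the relative interior of $W$.

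If $V$ is a submodule of $Z$ with dimension vector $\bv$, then $\Hom(U_j,V)=0$, so $\ba_j\cdot\bv=-\br{U_j,V}\ge0$.
Equality holds for $V=Z$, so $W$ spans the hyperplane $\beta^\perp$.
For each $\ba\in W$, the minimum defining $F_z\trop(\ba)$ is therefore attained at both $\mathbf0$ and $\beta$.
Hence $F_z\trop$ is not linear in any neighborhood of $\ba$.

Now let $x=x_{Z'}$ be another non-initial variable with $c_x\neq0$, and let $\beta'$ be the dimension vector of $Z'$.
The exponents of $F_x$ lie between $\mathbf0$ and $\beta'$ entrywise.
If two of them differed by a nonzero multiple of $\beta$, then $\beta\le\beta'$, because $\beta$ is primitive.
Our choice of $z$ would force $\beta=\beta'$, so that $\g(x)=\g(z)$, and then $x=z$ because $\g$-vectors determine cluster monomials \cite{GHKK}.
Thus no two exponents of $F_x$ differ by a multiple of $\beta$.
For generic $\ba\in W$, the minimum defining $F_x\trop(\ba)$ is then attained only once, and $F_x\trop$ is linear near $\ba$.
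Near a generic point of $W$, exactly one term of $\sum c_xF_x\trop$ is nonlinear, contradicting the vanishing of this sum.
\end{proof}

In rank $3$, we use the following lemma, which holds in every rank.
It is in the spirit of \cite[Lemma~10.8]{universal}, without the hypothesis of finite type.

\begin{lemma}\label{row}
If row $k$ of $B_t$ is nonnegative, then $g_k^t(x)\le0$ for all $x\in\X$ other than $x_{k;t}$.
\end{lemma}
\begin{proof}
By \eqref{separation}, each exponent of $x_{k;t}$ in the expansion of $x$ is at least $g_k^t(x)$.
Thus $d(x_{k;t},x)\le-g_k^t(x)$, and we apply Theorem~\ref{CL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{acyclic thm} in rank $3$]
Let $\sum c_x\g(x)$ be a $B^T$-coherent linear relation and let $z\in\X$.
After reindexing, $z=x_{3;t}$ for all $t$ on a line $L$ in $\T_3$ whose edges are labeled $1$ and $2$.
It is enough to find $t\in L$ with $g_3^t(x)\le0$ for all $x\neq z$ having $c_x\neq0$, because then $c_z=\sum c_x[g_3^t(x)]_+=0$.

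If $b^t_{31}$ and $b^t_{32}$ are nonnegative for some $t\in L$, then Lemma~\ref{row} applies.
If both are nonpositive, then reindex so that $b^t_{12}\ge0$.
Mutating at $1$ and then at $2$ negates both entries, and again Lemma~\ref{row} applies.
We may therefore assume that, at each $t\in L$, one of these entries is positive and the other is negative.
Direct each edge of $L$, labeled $i$, away from the endpoint $t$ where $b_{3i}^t<0$.
Each vertex has one incoming and one outgoing edge, so $L$ is a directed line.
By \eqref{g mut}, $g_3^t(x)$ weakly decreases along $L$ for every $x$.

Let $x\neq z$.
The enough $g$-pairs property \cite[Section~4]{CaoLi}, restated using \eqref{g mut}, provides a vertex $t\in L$ where $g_1^t(x)$ and $g_2^t(x)$ are nonnegative.
If $g_3^t(x)$ were positive, then $x$ would have the $\g$-vector of a cluster monomial at $t$ divisible by $z$.
Then $x$ would equal that monomial, giving $d(z,x)<0$, contrary to Theorem~\ref{CL}.
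Thus $g_3^t(x)\le0$ at this vertex and at all later vertices of $L$.
Since only finitely many $c_x$ are nonzero, any $t$ far enough along $L$ has the required property.
\end{proof}

\begin{example}\label{wild ex}
Let $B=\begin{bsmallmatrix}0&a\\b&0\end{bsmallmatrix}$ with $ab\le-5$.
To obtain a basis for $B$, one must adjoin two vectors to the $\g$-vectors for $B^T$, and there is no positive $\integers$-basis \cite[Section~9]{universal}.
Theorem~\ref{acyclic thm} shows that these two vectors have no effect on $\A^\circ$.
The $\g$-vectors alone give a ring that specializes to every cluster algebra with exchange matrix $B$.
\end{example}

\end{document}
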